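\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Weak Multiplex Percolation with Correlated Layers and Dominant Hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weak multiplex percolation a node stays active only while it has an active neighbour in every layer. For $M\geq3$ uncorrelated layers with a common powerlaw exponent $\gamma$, the existing theory gives a discontinuous transition unless $\gamma\leq1+1/(M-1)$. We extend this to any number of unequal, correlated layers. A single number $r$ is computed from the joint tail exponents of the degrees. For $r>1$ the transition is discontinuous. For $r<1$ it is continuous with zero threshold, and we obtain the growth exponent. Any positive Gaussian correlation between layers moves the boundary to an explicit value between $2$ and $3$. We also prove that the self consistency equations hold for diverging mean degree when the degrees are cut off below their natural maximum. Without a cutoff they fail. Uncorrelated layers then collapse discontinuously for every $\gamma>1$, and for $\gamma<2$ the threshold remains random in the infinite size limit.
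\end{abstract}

\section{Introduction}

The elements of an infrastructure, or of an economy, often need several kinds of support at once. Such a system can be described as a multiplex network, with one layer of edges for each kind of support. Its response to damage is then a percolation problem, and a basic question is whether the functioning part shrinks gradually or collapses.

Two percolation rules have been widely studied.

(i) In a mutually connected cluster, every layer must on its own join all the members (Buldyrev et al., 2010; Baxter et al., 2012). The collapse is usually discontinuous, but degree correlations can prevent this. Buldyrev, Shere and Cwilich (2011) found a zero threshold for two layers with identical powerlaw degrees and $\gamma<3$. Serrano, Buzna and Bogu\~n\'a (2015) extended this to a class of correlated self-similar multiplexes.

(ii) In weak multiplex percolation a node needs only one active neighbour in each layer (Baxter et al., 2014). The active nodes form the $(1,\dots,1)$-core of Azimi-Tafreshi et al.\ (2014). The critical behaviour was described by Baxter, da Costa, Dorogovtsev and Mendes (2020a, 2020b), who later included overlapping edges (2022). In two layers the transition is continuous. In $M\geq3$ symmetric uncorrelated layers they found a hybrid transition down to $\gamma=1+1/(M-1)$, and they gave the corresponding condition for three unequal layers.

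That analysis of $M\geq3$ powerlaw layers assumes independent degrees. For $\gamma<2$ it also uses self consistency equations whose validity was supported by simulation only. Here we remove the first restriction and settle the second point. The boundary $1+1/(M-1)$ turns out to depend strongly on both.

Section~\ref{s:model} defines the model and gives its infinite size limit. Section~\ref{s:general} contains the main result, a criterion for the order of the transition with correlated layers, together with moment conditions that need no regularity of the tails. In Section~\ref{s:power} we obtain explicit phase boundaries for powerlaw layers, and treat layers without a cutoff. Section~\ref{s:other} makes a comparison with rule (i), and Section~\ref{s:concl} concludes.

\section{Weak multiplex percolation}\label{s:model}

Let $M\geq3$. Each of $N$ nodes independently receives degrees $(q_1,\dots,q_M)$, all at least $1$, from a joint distribution $P$. Layer $l$ is formed by pairing its $L_l$ half-edges (stubs) uniformly at random, with one stub added to the last node if parity requires it. Loops and multiple edges are kept.

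Every edge carries an independent uniform mark in $[0,1]$, and survives damage if its mark is at most $p$. The active set is the largest set of nodes in which each member has, in every layer, a surviving edge leading to a member. Let $S_N(p)$ be the fraction of nodes in the largest connected cluster of active nodes.

We write $\av{\cdot}$ for averages over $P$. Inequalities between vectors, including strict ones, hold in every coordinate. The sign $\cong$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants. A powerlaw layer has $P(q_l\geq k)\cong C_lk^{1-\gamma_l}$ with $\gamma_l>1$. Put
\[
f(q,x)=1-(1-x)^q,\qquad \phi_l(x)=\av{f(q_l,x)},\qquad \alpha_l=\min(\gamma_l-1,1).
\]
The standard Abelian theorem (Feller, 1971, Ch.~XIII) gives, as $x\to0$,
\begin{equation}\label{phi}
\phi_l(x)\cong c_lx^{\alpha_l},
\end{equation}
with $c_l=\av{q_l}$ for $\gamma_l>2$ and $c_l=C_l\Gamma(2-\gamma_l)$ for $\gamma_l<2$. At $\gamma_l=2$ one has instead $\phi_l(x)\cong C_lx\ln(1/x)$.

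\subsection{Self consistency equations}

The equations have the form
\begin{equation}\label{sc}
x_l=p\,\Psi_l(x),\qquad S=F(x)\equiv\Big\langle\prod_{l=1}^Mf(q_l,x_l)\Big\rangle ,
\end{equation}
where $x_l/p$ is the probability $Z_l$ of Baxter et al.\ (2020b). The functions $\Psi_l$ depend on how the largest degrees are treated. We consider two ensembles.

\emph{Ensemble I.} Correlations between layers are arbitrary. In any layer with infinite mean degree, $q_l$ is replaced by $\min(q_l,K_l)$, where
\begin{equation}\label{cutoff}
K_l\to\infty,\qquad K_l=o\big(N\av{\min(q_l,K_l)}\big).
\end{equation}
For $1<\gamma_l<2$ this says $K_l=o(N^{1/(\gamma_l-1)})$. Any diverging cutoff of smaller order than the natural maximum degree is therefore allowed.

Let $P_l$ be the distribution of the degrees of the node at the end of a random edge of layer $l$. For finite mean it is $q_lP/\av{q_l}$. Otherwise it is the limit of this expression for the truncated degrees, which we assume exists. The limit may give weight to infinite degrees, for which $f(\infty,x)=1$. With $\av{\cdot}_l$ the average over $P_l$,
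\begin{equation}\label{psiI}
\Psi_l(x)=\Big\langle\prod_{m\neq l}f(q_m,x_m)\Big\rangle_l .
\end{equation}

\emph{Ensemble II.} The layers are independent and powerlaw, with no cutoff. Let $\nu_l$ be the probability measure on $[0,1]^{M-1}$ with distribution function
\[
\nu_l(x)=\prod_{m\neq l}\phi_m(x_m).
\]
If $\gamma_l\geq2$, put $\Psi_l(x)=\nu_l(x)$, in agreement with Equation~(\ref{psiI}). If $\gamma_l<2$, put
\begin{equation}\label{psiII}
\Psi_l(x)=\frac{\Lambda_l\big(\prod_{m\neq l}[0,x_m]\big)}{\Lambda_l([0,1]^{M-1})}.
\end{equation}
Here the $\Lambda_l$ are independent stable random measures, defined by $\mathbb E\exp(-\int g\,d\Lambda_l)=\exp(-\int g^{\alpha_l}d\nu_l)$ for $g\geq0$. Their atoms represent the largest hubs.

In both ensembles $\Psi$ is non-decreasing and continuous from above. Iterating $x\mapsto p\Psi(x)$ from $\mathbf 1=(1,\dots,1)$ therefore gives a decreasing sequence which converges to the largest solution $x(p)$. This solution dominates every \emph{subsolution}, that is, every $x$ with $x\leq p\Psi(x)$. It is non-decreasing and right-continuous in $p$, and so is $S(p)\equiv F(x(p))$.

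\begin{result}\label{r:limit}
In either ensemble, let $p_1,\dots,p_n\in(0,1)$ be points at which $S$ is almost surely continuous. (Only countably many points are excluded.) Then $(S_N(p_j))_j$ converges in distribution to $(S(p_j))_j$. In ensemble I the limit is deterministic.
\end{result}

The proof is in Appendix~\ref{a:limit}. From here on we study $S(p)$.

\subsection{The discontinuous transition}

Let $p_c=\inf\{p:S(p)>0\}$. We have $S(p)>0$ exactly when there is a positive subsolution at $p$. The transition is \emph{discontinuous} if $p_c>0$ and $S(p_c)>0$. If $p_c=0$ it is continuous, because $S(p)\leq F(p\mathbf 1)\to0$. Every positive solution, for any $p$, lies in
\[
D=\{x\in(0,1]^M:\ x\leq\Psi(x)\}.
\]

\begin{lemma}
If all coordinates are bounded away from zero on $D$, the transition is discontinuous. Suppose in addition that we are in ensemble I, that $q_m$ is finite under $P_l$ for all $m\neq l$, and that $p_c<1$. Then the transition is hybrid: for some integer $j\geq1$ and some $c>0$,
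\begin{equation}\label{hybrid}
S(p)-S(p_c)\cong c\,(p-p_c)^{1/(2j)}\qquad\text{as }p\downarrow p_c .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta$ be the lower bound. Whenever $S(p)>0$ we have $\delta\leq x_l(p)\leq p$. Since $S(1)=1$ and $x(p)$ is right-continuous, $p_c\geq\delta$ and $x_c\equiv x(p_c)>0$.

Under the additional assumptions $x_c\in(0,1)^M$, where $\Psi$ and $F$ are analytic. The Jacobian $J$ of $p_c\Psi$ at $x_c$ is non-negative with positive off-diagonal entries. It therefore has a simple Perron eigenvalue $\lambda$, with positive right and left eigenvectors $w$ and $\tilde w$. If $\lambda<1$, the implicit function theorem gives positive solutions below $p_c$. If $\lambda>1$, then $x_c+\epsilon w$ is a subsolution exceeding $x_c$ for small $\epsilon>0$. Both are impossible, so $\lambda=1$.

Since $\tilde w\cdot\Psi(x_c)>0$, the derivative of $x-p\Psi(x)$ with respect to $(x,p)$ has a one-dimensional kernel, spanned by $(w,0)$. The nearby solutions thus form an analytic curve $(\hat x(s),\hat p(s))$ with $\hat x(s)=x_c+sw+O(s^2)$. By definition of the threshold, $\hat p(s)\geq p_c$. Moreover $\hat p$ is not constant, as $x_c$ is the largest solution at $p_c$. The leading term of $\hat p(s)-p_c$ is hence a positive multiple of an even power $s^{2j}$. For $p\downarrow p_c$ the solution $x(p)$ lies on the branch $s>0$, and $\nabla F\cdot w>0$ gives Equation~(\ref{hybrid}).
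\end{proof}

One has $j=1$, the familiar square root, unless the second derivative of $\tilde w\cdot\Psi$ along $w$ vanishes.

\section{Critical phenomena with general joint degree distributions}\label{s:general}

In this Section we work in ensemble I. The order of the transition is decided by the behaviour of $\Psi$ when the $x_l$ vanish, possibly at different rates.

\subsection{The general criterion}

For $u\in[0,\infty)^M$ write $t^u=(t^{u_1},\dots,t^{u_M})$. We call the degree distribution \emph{regular} if the limits
\begin{equation}\label{T}
T_l(u)=\lim_{t\to0}\frac{\ln\Psi_l(t^u)}{\ln t},\qquad
\sigma(u)=\lim_{t\to0}\frac{\ln F(t^u)}{\ln t}
\end{equation}
exist, and $T_l(u)>0$ whenever $u_m>0$ for some $m\neq l$.

This holds whenever the joint tails have positive exponents, in the sense introduced by Wadsworth and Tawn (2013). Precisely, suppose that for every $v\geq0$, $v\neq0$,
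\begin{equation}\label{tails}
P_l\big(q_m\geq k^{v_m}\text{ for all }m\neq l\big)=k^{-\kappa_l(v)+o(1)},\qquad 0<\kappa_l(v)\leq\infty .
\end{equation}
The value $\infty$ covers rapidly decaying distributions. We show in Appendix~\ref{a:tails} that then
\begin{equation}\label{Tformula}
T_l(u)=\inf_{0\leq v\leq u}\Big[\kappa_l(v)+\sum_{m\neq l}(u_m-v_m)\Big].
\end{equation}
The same formula, with the joint tail exponents of $P$ and a sum over all layers, gives $\sigma$.

The map $T$ is monotone, and $T(cu)=cT(u)$ for $c>0$. We use its Collatz--Wielandt number, a notion from nonlinear Perron--Frobenius theory (Lemmens and Nussbaum, 2012):
\begin{equation}\label{r}
r=\inf_{u>0}\ \max_l\frac{T_l(u)}{u_l}.
\end{equation}

\begin{result}\label{r:main}
Let the degree distribution be regular.
\begin{enumerate}
\item[(a)] If $r>1$, the transition is discontinuous. It is hybrid provided $p_c<1$.
\item[(b)] If $r<1$, then $p_c=0$. The equation $u=\mathbf 1+T(u)$ has a unique solution $u^*$, and
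\[
S(p)=p^{\beta+o(1)}\quad\text{as }p\to0,\qquad \beta=\sigma(u^*).
\]
\end{enumerate}
\end{result}

\begin{proof}
By concavity, $cf(q,x)\leq f(q,cx)\leq f(q,x)$ for $0<c\leq1$. The ratios in Equation~(\ref{T}) are therefore $1$-Lipschitz in each $u_m$. Their limits are unchanged if $u$ is replaced by a sequence converging to $u$.

(a) Suppose that $D$ contains points $x^n$ whose smallest coordinate $t_n$ tends to zero. Write $x^n=t_n^{u^n}$, so that $u^n\in[0,1]^M$ has largest coordinate $1$. Along a subsequence $u^n\to u$, and $x^n\leq\Psi(x^n)$ gives $T(u)\leq u$. Some $u_m$ equals $1$, so $u_l\geq T_l(u)>0$ for every other $l$. Thus $u>0$, and Equation~(\ref{r}) gives $r\leq1$, a contradiction. Regularity also implies $\Psi_l\to0$ as $x_m\to0$, so $q_m$ is finite under $P_l$. The Lemma now applies.

(b) Choose $w>0$ and $r'<1$ with $T(w)\leq r'w$, and rescale $w$ so that $w>\mathbf 1+T(w)$. For small $p$,
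\[
p\Psi_l(p^w)=p^{1+T_l(w)+o(1)}\geq p^{w_l}.
\]
So $p^w$ is a subsolution and $p_c=0$. Writing $x(p)=p^{u(p)}$, we have $\mathbf 1\leq u(p)\leq w$. By Equation~(\ref{sc}), every limit point of $u(p)$ as $p\to0$ solves $u=\mathbf 1+T(u)$.

If $u$ and $u'$ were two solutions with $c=\max_lu_l/u'_l>1$, we would have
\[
u=\mathbf 1+T(u)\leq\mathbf 1+cT(u')<cu',
\]
contradicting the definition of $c$. The solution is therefore unique, and $u(p)\to u^*$. Hence $\ln S(p)/\ln p\to\sigma(u^*)$.
\end{proof}

To find $r$ it is enough to exhibit a positive eigenvector, $T(w)=\lambda w$. Any $u>0$ can be rescaled so that $u\geq w$ with equality in some coordinate $l$. Then $T_l(u)\geq\lambda u_l$, and so $r=\lambda$. In particular, for layers that are symmetric under permutations,
\begin{equation}\label{sym}
r=T_1(\mathbf 1),\qquad \beta=\frac{\sigma(\mathbf 1)}{1-r}\quad(r<1).
\end{equation}

\subsection{Moment conditions}

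When the mean degrees are finite, the order of the transition can usually be read from one mixed moment, with no regularity assumption. Let $q_{\max}$ and $q_{\min}$ be the largest and smallest of the $M$ degrees of a node.

\begin{result}\label{r:moments}
Let all mean degrees be finite.
\begin{enumerate}
\item[(a)] If $\av{\max_{l\in B}q_l\,\min_{l\in B}q_l}<\infty$ for some set $B$ of at least two layers, the transition is discontinuous. It is hybrid provided $p_c<1$.
\item[(b)] If $P$ is symmetric under permutations and $\av{q_{\max}q_{\min}/(2+\ln q_{\min})^2}=\infty$, then $p_c=0$.
\end{enumerate}
\end{result}

\begin{proof}
(a) Suppose that $x_m\to0$ along a sequence in $D$. Since $x_l\leq\av{f(q_m,x_m)}_l$ for $l\neq m$, the largest coordinate $\epsilon$ also tends to zero. Let $l$ be the layer in $B$ with the largest $x_l$.

The product in Equation~(\ref{psiI}) has at least two factors. For the layer $m'\in B\setminus\{l\}$ in which the node has the smallest degree, bound the factor by $q_{m'}x_l$. Note that $q_lq_{m'}\leq\max_Bq\,\min_Bq$. Bound one other factor by $\min(1,\epsilon q_{\max})$. Dividing $x_l\leq\Psi_l(x)$ by $x_l$ gives
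\[
1\leq\av{q_l}\leq\Big\langle\max_Bq\ \min_Bq\ \min(1,\epsilon q_{\max})\Big\rangle .
\]
The right side tends to zero by dominated convergence. No such sequence exists, and the Lemma applies.

(b) If $p_c>0$, symmetry gives $\Psi_1(x\mathbf 1)\leq x/p_c$ for all $0<x\leq1$, since otherwise $x\mathbf 1$ would be a subsolution below $p_c$. Take $x=1/k$, and use $f(q,1/k)\geq1-1/e$ for $q\geq k$. This gives $P_1(q_{\min}\geq k)\leq C/k$. Integrating this tail shows that $q_{\min}/(2+\ln q_{\min})^2$ has finite mean under $P_1$, and so under every $P_l$. Since $q_{\max}\leq\sum_lq_l$, the moment in (b) would be finite.
\end{proof}

For symmetric layers, then, $\av{q_{\max}q_{\min}}$ decides whether the threshold vanishes, up to a logarithmic factor. It plays the part that $\av{q^2}$ plays in a single network.

\section{Critical phenomena with powerlaw degree distributions}\label{s:power}

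We now evaluate the criterion for three forms of dependence between layers, all in ensemble I. We then turn to ensemble II.

\subsection{Uncorrelated layers}

For any number of independent layers, with any exponents, the relevant quantity is
\begin{equation}\label{Theta}
\Theta=\sum_l\frac{\alpha_l}{1+\alpha_l}=M-\sum_l\frac1{\min(\gamma_l,2)} .
\end{equation}
The transition is discontinuous for $\Theta>1$. For $\Theta<1$ it is continuous, with $p_c=0$ and $\beta=\Theta/(1-\Theta)$.

Indeed, here $T_l(u)=\sum_{m\neq l}\alpha_mu_m$ and $\sigma(u)=\sum_m\alpha_mu_m$. The vector $w_l=1/(r+\alpha_l)$ is an eigenvector with eigenvalue $r$ when $\sum_l\alpha_l/(r+\alpha_l)=1$. Hence $r-1$ has the sign of $\Theta-1$. For $\Theta<1$, substitution shows that $u_l^*=1/[(1+\alpha_l)(1-\Theta)]$, which gives $\beta$.

With equal exponents, $\Theta=1$ is $\gamma=1+1/(M-1)$. With $M=3$, $\Theta<1$ reads
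\[
2\alpha_1\alpha_2\alpha_3+\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1<1 .
\]
These are the cases found by Baxter et al.\ (2020a, 2020b).

The boundary can also be resolved. For $x>0$, Equations~(\ref{sc}) say that $x_l\phi_l(x_l)$ has the same value $y=pS$ in every layer. Let $\hat x_l(y)$ be the inverse of the increasing function $x\phi_l(x)$. All positive solutions are then given by
\[
\hat S(y)=\prod_l\phi_l(\hat x_l(y)),\qquad \hat p(y)=y/\hat S(y),\qquad 0<y\leq1,
\]
and $p_c=\inf_y\hat p(y)$. If no $\gamma_l$ equals $2$, Equation~(\ref{phi}) gives $\hat p(y)\cong p_0\,y^{1-\Theta}$, with $p_0=\prod_lc_l^{-1/(1+\alpha_l)}$. At $\Theta=1$ the transition is therefore continuous, at $p_c=p_0$, if $\hat p(y)>p_0$ for all $y$. Otherwise the infimum is attained and there is a jump.

\subsection{Symmetric correlated layers}

Let $(g_1,\dots,g_M)$ be jointly Gaussian, with zero means, unit variances and common correlation $0<\rho<1$. Let $q_l=Q(g_l)$, where the non-decreasing function $Q$ produces a powerlaw with exponent $\gamma$. This is the Gaussian copula. We show that the transition is discontinuous for $\gamma>\gamma_c$, and continuous with $p_c=0$ for $\gamma<\gamma_c$, where
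\begin{equation}\label{gammac}
\gamma_c=2+\sqrt{d^2+\rho^2}-d,\qquad d=\frac{(M-2)(1-\rho)}{2(M-1)} .
\end{equation}

Put $a=\gamma-1$, and let $\Sigma$ be the covariance matrix. Matching tails gives $\ln Q(g)=g_+^2/(2a)+o(g^2)$ as $|g|\to\infty$, where $g_+=\max(g,0)$. Substitute $g=\sqrt{2a\ln(1/t)}\,h$ and use $f(q,x)\asymp\min(1,qx)$. Laplace's method gives, for $\gamma>2$,
\begin{equation}\label{Tgauss}
T_l(u)=\min_h\Big[a\,h^{\sf T}\Sigma^{-1}h-(h_l)_+^2+\sum_{m\neq l}\big(u_m-(h_m)_+^2\big)_+\Big].
\end{equation}
The first two terms sum to at least $(a-1)h^{\sf T}\Sigma^{-1}h$. This controls large $h$ in the integral, and gives the positivity required for regularity. For every $\gamma>1$, $\sigma(u)$ is given by the same expression without the term $-(h_l)_+^2$ and with the sum over all layers.

The off-diagonal entries of $\Sigma^{-1}$ are negative, so replacing each $h_m$ by $|h_m|$ does not increase the bracket. For $h\geq0$ the bracket is convex in the variables $v_m=h_m^2$, because $-\sqrt{v_mv_{m'}}$ is convex. At $u=\mathbf 1$ we may therefore take $h_m=z$ for all $m\neq l$. With $\omega=[1+(M-2)\rho]/(M-1)$, Gaussian conditioning gives
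\[
h^{\sf T}\Sigma^{-1}h=\frac{z^2}{\omega}+\frac{(h_l-\rho z/\omega)^2}{1-\rho^2/\omega}.
\]
Minimising over $h_l$ leaves $r_0z^2+(M-1)(1-z^2)_+$, where
\begin{equation}\label{r0}
r_0=\frac{(\gamma-1)(\gamma-2)}{\rho^2+\omega(\gamma-2)} .
\end{equation}
Thus $r=\min(r_0,M-1)$. Since $1-\omega=2d$, the difference $r-1$ has the sign of $(\gamma-2)(\gamma-2+2d)-\rho^2$. This gives Equation~(\ref{gammac}).

For $\gamma\leq2$ the truncated mean degree diverges with the cutoff. Weighting by $q_l$ then sends $g_l$ to infinity in probability. The variable $g_m-\rho g_l$ is independent of $g_l$, so $g_m$ also goes to infinity. Hence $\Psi_l\equiv1$, $x(p)=p\mathbf 1$ and $p_c=0$. Equation~(\ref{sym}) holds with $r=0$.

The same convexity argument gives $\sigma(\mathbf 1)=M\min\{1,a/[1+(M-1)\rho]\}$. As $\gamma_c\leq2+\rho$, the second entry is the smaller one for $\gamma<\gamma_c$. Throughout the continuous phase, therefore,
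\begin{equation}
\beta=\frac{M(\gamma-1)}{[1+(M-1)\rho]\,(1-r)} .
\end{equation}

An arbitrarily weak positive correlation thus moves the boundary from $1+1/(M-1)$ to above $2$, and the continuous region no longer vanishes as $M\to\infty$. For $M=3$ and $\rho=1/2$ the boundary is $\gamma_c=2+(\sqrt{17}-1)/8\approx2.39$, compared with $1.5$ for $\rho=0$.

\subsection{Non-symmetric correlated layers}

We next ask how much any correlation can achieve. Fix the distributions of the separate layers, with $\gamma_1\geq\gamma_2\geq\dots\geq\gamma_M>2$, and put $\eta_l=\gamma_l-2$. Only the two least heterogeneous layers matter. If $\eta_1\eta_2>1$, every joint distribution gives a discontinuous transition. If $\eta_1\eta_2<1$, ranking the nodes in the same order in all layers gives $p_c=0$.

Let $b_l=1/(\gamma_l-1)$. The condition $\eta_1\eta_2>1$ is equivalent to $b_1+b_2<1$. H\"older's inequality then gives $\av{q_1q_2}<\infty$, and Result~\ref{r:moments}(a) applies.

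Now let $\eta_1\eta_2<1$, so that $b_l+b_m>1$ for all $l\neq m$. A common ranking means $q_l\asymp U^{-b_l}$ with a single uniform variable $U$. Substituting $U=t^s$ gives
\[
T_l(u)=\min_{s\geq0}\Big[(1-b_l)s+\sum_{m\neq l}(u_m-b_ms)_+\Big]=(1-b_l)\max_{m\neq l}\frac{u_m}{b_m},
\]
because the bracket decreases as long as any term of the sum is positive. A positive eigenvector is $w_1=b_1\sqrt{\eta_1}$, $w_m=b_m\eta_m/\sqrt{\eta_2}$ for $m\geq2$. Its eigenvalue is $r=\sqrt{\eta_1\eta_2}<1$.

For the exponent, write $u_l^*=b_l(\tau_l-1)$, so that $\tau_l=2+\eta_l\max_{m\neq l}\tau_m$. The solution is $\tau_l=2(1+\eta_l)/(1-\eta_1\eta_2)$ for $l=1,2$, and $\tau_m=2+\eta_m\tau_1\leq\tau_2$ otherwise. The minimum in $\sigma(u^*)=\min_{s\geq0}[s+\sum_m(u_m^*-b_ms)_+]$ is at $s=\tau_2-1$. Hence
\begin{equation}
\beta=\frac{4}{1-(\gamma_1-2)(\gamma_2-2)}-\frac{\gamma_1+1}{\gamma_1-1}.
\end{equation}
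For equal exponents this is $(\gamma-1)/(3-\gamma)$, whatever the number of layers.

\subsection{Layers without a degree cutoff}

Without a cutoff, a few hubs hold a finite fraction of the stubs of a layer with $\gamma_l<2$. Such hubs are known to control distances in a single network (van den Esker et al., 2005; Bhamidi et al., 2010). Andreis et al.\ (2026) found that infinite-mean weights make the size of the giant component random in single-layer inhomogeneous random graphs. In weak multiplex percolation the hubs change the order of the transition: the continuous phase $\Theta<1$ disappears.

\begin{result}\label{r:hubs}
In ensemble II, for all exponents $\gamma_l>1$, the transition is almost surely discontinuous. If every $\gamma_l<2$, then with $A=\sum_l(\gamma_l-1)$,
\begin{equation}\label{random}
\Pr(p_c\leq p)\asymp p^{(M-1)A},\qquad \mathbb E\,S(p)\asymp p^{MA},\qquad 0<p\leq1 .
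\end{equation}
In particular, the threshold is then not deterministic.
\end{result}

\begin{proof}
We first show that, for $0<t\leq1$,
\begin{equation}\label{tailpsi}
\Pr(\Psi_l(x)\geq t)\leq C\,\nu_l(x)\,t^{-\alpha_l}.
\end{equation}
For $\gamma_l\geq2$ this is immediate. For $\gamma_l<2$ write $\nu=\nu_l(x)$ and $\alpha=\alpha_l$. Equation~(\ref{psiII}) gives, in distribution,
\begin{equation}\label{ratio}
\Psi_l(x)=\frac{\nu^{1/\alpha}Y}{\nu^{1/\alpha}Y+(1-\nu)^{1/\alpha}Y'},
\end{equation}
where $Y$ and $Y'$ are independent positive stable variables with Laplace transform $e^{-s^\alpha}$. They satisfy $\Pr(Y\geq y)\asymp y^{-\alpha}$ for $y\geq1$, and $\mathbb E\,Y^{-\alpha}<\infty$. The bound is trivial for $\nu\geq1/2$. Otherwise $\Psi_l(x)\geq t$ requires $Y\geq t(2\nu)^{-1/\alpha}Y'$, and averaging over $Y'$ proves Equation~(\ref{tailpsi}).

Let $x$ be a positive subsolution at $p$. There are integers $j_l\geq0$ with $p2^{-j_l-1}<x_l\leq p2^{-j_l}$. By monotonicity, the event
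\[
E_j(p)=\big\{\Psi_l(p2^{-j_1},\dots,p2^{-j_M})\geq2^{-j_l-1}\text{ for all }l\big\}
\]
occurs. The $\Psi_l$ are independent, so
\begin{equation}\label{cells}
\Pr(E_j(p))\leq C\prod_m\phi_m(p2^{-j_m})^{M-1}\,2^{\alpha_mj_m}
\leq C'\,p^{(M-1)\sum_m\alpha_m}\,2^{-(M-2)\sum_m\alpha_mj_m}.
\end{equation}
Each layer with $\gamma_m=2$ adds a factor $[1+j_m+\ln(1/p)]^{M-1}$ to the last expression.

Since $M\geq3$, the sum over $j$ converges. By the Borel--Cantelli lemma, only finitely many of the events $E_j(1)$ occur. The coordinates are therefore almost surely bounded away from zero on $D$, and the Lemma gives the discontinuity.

Now let every $\gamma_l<2$. Summing Equation~(\ref{cells}) gives the upper bound on $\Pr(p_c\leq p)=\Pr(S(p)>0)$. Conversely, Equation~(\ref{ratio}) gives
\[
\Pr(\Psi_l(x)\geq1/2)\geq\Pr(Y'\leq1)\Pr(Y\geq\nu^{-1/\alpha})\geq c\,\nu .
\]
Hence $(p/2)\mathbf 1$ is a subsolution with probability at least $c\,p^{(M-1)A}$. On that event $S(p)\geq\prod_l\phi_l(p/2)\asymp p^A$, while always $S(p)\leq\prod_l\phi_l(p)\asymp p^A$. This proves Equation~(\ref{random}).
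\end{proof}

The exponent $(M-1)A$ has a simple meaning. At small $p$ the network survives when each layer has a dominant hub with surviving edges to the dominant hubs of the other $M-1$ layers. Note that $\mathbb E\,S(p)$ vanishes as a power of $p$, although almost every realisation jumps. An average over samples would therefore resemble a continuous transition.

\section{Relation to other percolation models}\label{s:other}

The self consistency equations for the mutually connected component contain one more factor, $f(q_l-1,x_l)$, inside the average in Equation~(\ref{psiI}) (Baxter et al., 2012). The moment conditions of Result~\ref{r:moments} carry over to these equations, now for all $M\geq2$.

In the proof of (a), the new factor supplies the bound $\min(1,\epsilon q_{\max})$. Positive solutions are therefore bounded away from zero. In the proof of (b), the new factor is at least $1/2$ when $x_l=1/k$ and $q_l\geq k\geq2$. Positive solutions therefore exist for every $p>0$.

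For two layers with identical degrees, $\av{q_{\max}q_{\min}}$ is the second moment identified by Buldyrev, Shere and Cwilich (2011). For $M\geq3$ symmetric layers of finite mean degree, outside the logarithmic gap between the two conditions, the equations for the two rules have zero threshold for the same joint distributions.

\section{Conclusions}\label{s:concl}

In three or more layers, the order of the weak percolation transition depends on the other degrees of the node at the end of an edge. The number $r$ measures this dependence, and the same map $T$ gives the growth exponent. The boundary $\gamma=1+1/(M-1)$ belongs to layers that are identical, independent and truncated. Correlations can raise it as far as $3$. Removing the cutoff from independent layers eliminates the continuous phase.

The marginal case $r=1$ has been treated here only for independent layers, and a logarithmic gap remains in the moment conditions. Our results concern the configuration model with multiple edges. Forbidding these creates correlations within a broad layer, which would need a separate analysis.

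\appendix

\section{The infinite size limit}\label{a:limit}

We prove Result~\ref{r:limit}. Revealing the pairing during pruning, by means of random labels on the stubs, is the method of Janson and Luczak (2007) for the $k$-core.

Give each stub an independent uniform label in $(0,1)$. Let $q_{il}$ be the degree of node $i$ in layer $l$, and $\xi_{il}$ the smallest of its labels there. Given the degrees, $\Pr(\xi_{il}\leq x)=f(q_{il},x)$. The parity correction affects one node, whose expected share of the stubs is $O(1/N)$, and may be ignored.

\paragraph{Convergence of the weights.}
Let $\mu_l^N$ be the probability measure which gives weight $q_{il}/L_l$ to the point $(\xi_{im})_{m\neq l}$, for each $i$. We claim that the $\mu_l^N$ converge jointly in distribution to the measures with distribution functions $\Psi_l$.

In ensemble I this is the weak law of large numbers for $L_l$ and for the sums $\sum_iq_{il}\mathbb 1\{\xi_{im}\leq x_m,\ m\neq l\}$, $x>0$. In a layer of finite mean the summands are uniformly integrable. In a truncated layer of mean $\bar q$ the variance is at most $NK_l\bar q$, which is $o((N\bar q)^2)$ by Equation~(\ref{cutoff}).

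In ensemble II, given the degrees in layer $l$, the points are independent with distribution $\nu_l$. If $\gamma_l\geq2$, the conditional variance of the weight of any box is at most $\max_iq_{il}/L_l$. This tends to zero in probability: the maximum is $o(N)$ for $\gamma_l>2$, while for $\gamma_l=2$ it is $O(N)$ and $L_l/N\to\infty$.

For the layers with $\gamma_l<2$, take continuous functions $g_l\geq0$. For a single node put $W_l=N^{-1/\alpha_l}q_l\,g_l((\xi_m)_{m\neq l})$. Equation~(\ref{phi}) and dominated convergence give
\[
N\,\mathbb E(1-e^{-W_l})\to c_l\int g_l^{\alpha_l}d\nu_l .
\]
Bounding the $g_l$ by constants, and using the independence of the degrees, gives $\mathbb E[(1-e^{-W_l})(1-e^{-W_m})]=O(N^{-2})$ for $l\neq m$. Therefore
\[
\Big(\mathbb E\,e^{-\sum_lW_l}\Big)^N\to\exp\Big(-\sum_lc_l\int g_l^{\alpha_l}d\nu_l\Big).
\]
This is the joint Laplace functional of constant multiples of the independent measures $\Lambda_l$. Their total masses are almost surely positive and finite, so normalising proves the claim.

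\paragraph{The pruning process.}
Order the values as $1=p_0>p_1>\dots>p_n$. Let $R_l$ be the number of stubs remaining in layer $l$. Call a node alive while it has a remaining stub in every layer. Stage $j$ consists of two kinds of step.
\begin{enumerate}
\item \emph{Damage.} In each layer draw a binomial number with parameters $R_l/2$ and $1-p_j/p_{j-1}$. Remove twice that many stubs, taking those with the highest labels.
\item \emph{Pruning.} While a dead node has a remaining stub, remove one such stub, chosen without looking at its label. Also remove, as its partner, the highest-labelled stub left in that layer.
\end{enumerate}
Let $x_l$ be the label of the last stub removed for being highest in layer $l$, with $x_l=1$ initially. Given the history, the remaining labels are independent and uniform on $(0,x_l)$. The highest-labelled stubs are thus a uniform choice, and the remaining stubs may be regarded as uniformly paired. The sets of nodes alive at the ends of the stages consequently have the joint distribution of the active sets at $p_1,\dots,p_n$.

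A living node loses stubs only from the top. Node $i$ is therefore alive exactly when $\xi_{im}<x_m$ for all $m$. The number of remaining stubs of living nodes in layer $l$ is
\[
H_l(x)=\sum_i\#\{\text{labels of $i$ in layer $l$ below }x_l\}\ \mathbb 1\{\xi_{im}<x_m,\ m\neq l\}.
\]
Always $R_l\geq H_l(x)$, with equality at the end of each stage.

For fixed $x$, given the degrees and the labels in the other layers, $H_l(x)$ is binomial with variance at most $L_l$. Hence, in probability,
\begin{equation}\label{H}
\frac{H_l(x)}{L_l}-x_l\,\mu_l^N\Big(\prod_{m\neq l}[0,x_m)\Big)\to0 .
\end{equation}
Similarly, the fraction of nodes with $\xi_i<x$ tends to $F(x)$. This convergence is uniform, since $F$ is continuous and monotone.

A damage step multiplies both $R_l$ and $x_l$ by $p_j/p_{j-1}+o(1)$, provided $R_l\geq\sqrt{L_l}$. A pruning step lowers $R_l$ by $2$, and lowers $\ln x_l$ by an independent exponential variable of mean $1/(R_l-1)$. While $R_l\geq\sqrt{L_l}$ the variances of these variables sum to $o(1)$. By Kolmogorov's inequality, pruning then changes $x_l^2/R_l$ only by a factor $1+o(1)$. Once $R_l<\sqrt{L_l}$, both $R_l/L_l$ and $x_l$ stay $o(1)$. Thus, in probability and uniformly over stage $j$ after its damage step,
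\begin{equation}\label{R}
R_l/L_l=x_l^2/p_j+o(1).
\end{equation}
By Skorokhod's representation theorem, we may couple the constructions for different $N$ so that all these convergences hold almost surely, with Equation~(\ref{H}) taken at rational $x$.

\paragraph{Upper bound.}
Let $X$ be a limit point of the value of $x$ at the end of stage $k$. Use $R_l=H_l$, and bound $H_l$ by its values at rational points decreasing to $X$. Equations~(\ref{H}) and (\ref{R}) give $X_l^2/p_k\leq X_l\Psi_l(X)$. So $X$ is a subsolution, and $X\leq x(p_k)$.

\paragraph{Lower bound.}
Take $p'<p_k$ with $x'\equiv x(p')>0$. Since $p_k\Psi(x')=(p_k/p')x'$, there is a rational $z$ with $x'<z<p_k\Psi(x')$. At any time in a stage $j\leq k$ at which $x\geq z$, Equations~(\ref{H}) and (\ref{R}) and monotonicity give
\[
x_l^2/p_j+o(1)\geq H_l(x)/L_l\geq x_l\Psi_l(x')-o(1),
\]
with errors uniform in time. Hence $x\geq p_j\Psi(x')-o(1)$.

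The next step either changes $x$ by $o(1)$, by Equation~(\ref{R}), or multiplies it by $p_{j+1}/p_j+o(1)$. Up to the end of stage $k$ it therefore leaves $x\geq p_k\Psi(x')-o(1)\geq z$ for large $N$. By induction from $x=\mathbf 1$, we have $X\geq z>x'$.

The limiting fraction of active nodes thus lies between $S(p_k-)$ and $S(p_k)$, and these are almost surely equal.

\paragraph{Connectivity.}
Suppose that $n'$ nodes are alive at the end of a stage. Consider a set of $k$ of them, $0<k<n'$. In a given layer let it have $a\geq k$ stubs, and let its complement have $b\geq n'-k$. The probability that no edge of this layer leaves the set is zero for odd $a$, and otherwise
\[
\binom{(a+b)/2}{a/2}\Big/\binom{a+b}{a}\leq\binom{a+b}{a}^{-1/2}\leq\binom{n'}{k}^{-1/2}.
\]
The layers are paired independently. The active set is therefore disconnected with probability at most
\[
\sum_{k=1}^{n'-1}\binom{n'}{k}^{1-M/2}=O(n'^{-1/2}).
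\]
With probability tending to one, it is either connected or has fewer than $\sqrt N$ nodes. So $S_N$ has the same limit as the active fraction. \qed

\section{Joint tail exponents}\label{a:tails}

We derive Equation~(\ref{Tformula}) from Equation~(\ref{tails}), with $\kappa_l(0)=0$. Put $t=1/k$, and recall that
\[
(1-1/e)\min(1,qx)\leq f(q,x)\leq\min(1,qx).
\]
For $0\leq v\leq u$, restricting the average in Equation~(\ref{psiI}) to $q_m\geq k^{v_m}$ gives
\[
\Psi_l(k^{-u})\geq k^{-\kappa_l(v)-\sum_{m\neq l}(u_m-v_m)+o(1)} .
\]
Conversely, round each $\min(\ln q_m/\ln k,\,u_m)$ down to a multiple $v_m$ of $\epsilon$. This divides the average into finitely many parts. Each is at most $k^{-\kappa_l(v)-\sum_{m\neq l}(u_m-v_m)+M\epsilon+o(1)}$. Letting $k\to\infty$ and then $\epsilon\to0$ proves Equation~(\ref{Tformula}). The argument for $\sigma$ is identical.

Finally let $u_m>0$ for some $m\neq l$, and let $e_m$ be the corresponding unit vector. For any $v$, either $u_m-v_m\geq u_m/2$ or $\kappa_l(v)\geq\kappa_l(u_me_m/2)>0$. Hence $T_l(u)>0$.

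\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andreis, L., Avena, L., Hazra, R.~S., \& Matteini, E. (2026). Inhomogeneous random graphs: how heavy tails reshape connectivity. arXiv:2610.29564.
\item Azimi-Tafreshi, N., G\'omez-Garde\~nes, J., \& Dorogovtsev, S.~N. (2014). $k$-core percolation on multiplex networks. \emph{Phys.\ Rev.\ E}, 90, 032816.
\item Baxter, G.~J., Dorogovtsev, S.~N., Goltsev, A.~V., \& Mendes, J.~F.~F. (2012). Avalanche collapse of interdependent networks. \emph{Phys.\ Rev.\ Lett.}, 109, 248701.
\item Baxter, G.~J., Dorogovtsev, S.~N., Mendes, J.~F.~F., \& Cellai, D. (2014). Weak percolation on multiplex networks. \emph{Phys.\ Rev.\ E}, 89, 042801.
\item Baxter, G.~J., da Costa, R.~A., Dorogovtsev, S.~N., \& Mendes, J.~F.~F. (2020a). Exotic critical behavior of weak multiplex percolation. \emph{Phys.\ Rev.\ E}, 102, 032301.
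\item Baxter, G.~J., da Costa, R.~A., Dorogovtsev, S.~N., \& Mendes, J.~F.~F. (2020b). Weak multiplex percolation. arXiv:2011.01672.
\item Baxter, G.~J., da Costa, R.~A., Dorogovtsev, S.~N., \& Mendes, J.~F.~F. (2022). Weak percolation on multiplex networks with overlapping edges. \emph{Chaos, Solitons \& Fractals}, 164, 112619.
\item Bhamidi, S., van der Hofstad, R., \& Hooghiemstra, G. (2010). Extreme value theory, Poisson--Dirichlet distributions, and first passage percolation on random networks. \emph{Adv.\ Appl.\ Probab.}, 42, 706.
\item Buldyrev, S.~V., Parshani, R., Paul, G., Stanley, H.~E., \& Havlin, S. (2010). Catastrophic cascade of failures in interdependent networks. \emph{Nature}, 464, 1025.
\item Buldyrev, S.~V., Shere, N., \& Cwilich, G.~A. (2011). Interdependent networks with identical degrees of mutually dependent nodes. \emph{Phys.\ Rev.\ E}, 83, 016112.
\item van den Esker, H., van der Hofstad, R., Hooghiemstra, G., \& Znamenski, D. (2005). Distances in random graphs with infinite mean degrees. \emph{Extremes}, 8, 111.
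\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II. Wiley.
\item Janson, S., \& Luczak, M.~J. (2007). A simple solution to the $k$-core problem. \emph{Random Struct.\ Algorithms}, 30, 50.
\item Lemmens, B., \& Nussbaum, R. (2012). \emph{Nonlinear Perron--Frobenius Theory}. Cambridge University Press.
\item Serrano, M.~\'A., Buzna, L., \& Bogu\~n\'a, M. (2015). Escaping the avalanche collapse in self-similar multiplexes. \emph{New J.\ Phys.}, 17, 053033.
\item Wadsworth, J.~L., \& Tawn, J.~A. (2013). A new representation for multivariate tail probabilities. \emph{Bernoulli}, 19, 2689.
\end{list}

\end{document}
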